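\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Leb}{\mathcal L^d}
\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Boundary invariants for iterated function systems]{Boundary invariants for iterated function systems of similitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\R^d$ be the common attractor of two iterated function systems of similitudes, both satisfying the open set condition. We show that the amount of contact between the pieces is a property of $E$ alone. Unless $E$ is somewhere locally a union of parallel segments, the dynamical boundaries of the two systems have the same Hausdorff dimension, and if one system is of finite type then so is the other. If $E$ is connected, the two overlap sets have comparable covering numbers at all scales, and finite ramification and post-critical finiteness pass from one system to the other. The theorem of Feng, Ruan and Xiong, and of Ma, on the strong separation condition corresponds to the case of empty boundary.
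\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper is about how much a self-similar set remembers of the way in which its pieces meet.

Throughout, an \emph{iterated function system} (IFS) is a family $\Phi=\{\phi_i\}_{i=1}^N$, $N\ge2$, of similitudes of $\R^d$ with ratios $\rho_i\in(0,1)$. It \emph{generates} the unique non-empty compact set $E$ with $E=\bigcup_i\phi_i(E)$, its \emph{attractor} \cite{Hut1981}. We always assume that $E$ lies in no hyperplane; otherwise one restricts the maps to the affine hull of $E$. The \emph{similarity dimension} of $\Phi$ is the solution $s$ of $\sum_i\rho_i^s=1$. The \emph{open set condition} (OSC) asks for a non-empty open set $U$ containing the sets $\phi_i(U)$ as disjoint subsets. The \emph{strong separation condition} (SSC) asks that the \emph{overlap set}
\[
\Sigma_\Phi=\bigcup_{i\ne j}\phi_i(E)\cap\phi_j(E)
\]
be empty.

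One set has many generating IFSs, and it is natural to ask what they have in common; see \cite{FengWang2009,EKM2010,DengLau2013,DengLau2017} for algebraic restrictions. A folklore question asked whether a set generated by an IFS with the SSC can also be generated by one which has the OSC but not the SSC. Feng, Ruan and Xiong \cite{FRX2023} showed that it cannot when the second system has equal ratios, and Ma \cite{Ma2026} recently removed this restriction. The difficulty is that the pieces of two generating systems need not fit together in any evident way. Even under the SSC, a similar copy of $E$ inside $E$ may fail to be a finite union of cylinders \cite{Xiao2024}.

These results decide whether the pieces touch, but not how much they touch. In particular they give no information about connected sets. Yet most of the finer theory of self-similar sets depends on the size of the contact, which is described by the following notions. For a word $u=i_1\cdots i_n$ write $\phi_u=\phi_{i_1}\circ\cdots\circ\phi_{i_n}$, and call two words \emph{incomparable} if neither is a prefix of the other. Put
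\[
H_\Phi=\bigcup_{u,v\text{ incomparable}}\phi_u^{-1}\phi_v(E),\qquad
P_\Phi=E\cap H_\Phi,\qquad \partial_\Phi E=E\cap\overline{H_\Phi}.
\]
We call $\partial_\Phi E$ the \emph{dynamical boundary} of $E$ with respect to $\Phi$. It consists of the points of $E$ that lie in no open set $U$ as in the OSC (see \cite{BHR2006}, and \cite{Moran1999} for a closely related notion). It is empty exactly when the SSC holds, and for a tile it is the topological boundary. The system $\Phi$ is \emph{finitely ramified} if $\Sigma_\Phi$ is finite. It is \emph{post-critically finite} (p.c.f.) if $P_\Phi$ is finite; under the OSC this agrees with the definition on which Kigami's analysis on fractals is built \cite{Kigami2001}. Finally, $\Phi$ is of \emph{finite type} if intersecting cylinders of the same scale occur in finitely many relative positions (see \cite{BandtMesing2009} and Section \ref{S2.1}). Each of these notions is defined by means of $\Phi$.

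\begin{ques}\label{q:main}
Let $\Phi$ and $\Psi$ satisfy the OSC and generate the same set $E$. Do their boundaries, and their overlap sets, have the same dimension? If $\Phi$ is finitely ramified, p.c.f.\ or of finite type, is the same true of $\Psi$?
\end{ques}

Say that $E$ is \emph{ruled} if there is an open ball $B$ meeting $E$ such that $E\cap B$ is a union of parallel chords of $B$. Totally disconnected sets are not ruled, and neither are the Sierpi\'nski gasket and carpet. Our main result is the following.

\begin{thm}\label{t:bdry}
Let $\Phi$ and $\Psi$ satisfy the OSC and generate the same set $E$. Suppose that $E$ is not ruled. Then
\begin{itemize}
\item[(i)] $\hdim\partial_\Phi E=\hdim\partial_\Psi E$;
\item[(ii)] $\Phi$ is of finite type if and only if $\Psi$ is.
\end{itemize}
\end{thm}

The sets $\partial_\Phi E$ and $\partial_\Psi E$ themselves may differ, and (ii) fails for ruled sets; see Examples \ref{e:differ} and \ref{e:tile}. For connected sets we can treat the overlap set as well, and ruled sets need not be excluded. Let $N(A,r)$ be the least number of closed balls of radius $r$ that cover $A$.

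\begin{thm}\label{t:conn}
Let $\Phi$ and $\Psi$ satisfy the OSC and generate the same connected set $E$.
\begin{itemize}
\item[(i)] There is $C\ge1$ such that
\[
C^{-1}N(\Sigma_\Phi,r)\le N(\Sigma_\Psi,r)\le C\,N(\Sigma_\Phi,r)\quad\text{for all }r>0.
\]
In particular the two overlap sets have the same upper and the same lower box dimension, and $\Phi$ is finitely ramified if and only if $\Psi$ is.
\item[(ii)] $\Phi$ is p.c.f.\ if and only if $\Psi$ is.
\end{itemize}
\end{thm}

One ingredient of Theorem \ref{t:bdry} needs no separation condition at all. Write $V_r(A)$ for the open $r$-neighborhood of $A$ and $\Leb$ for Lebesgue measure, and set
\[
\Sigma_\Phi(r)=\bigcup_{i\ne j}V_r(\phi_i(E))\cap V_r(\phi_j(E)),\qquad
\Delta_\Phi=\min_{i\ne j}\dist(\phi_i(E),\phi_j(E)).
\]
We denote the ratios of $\Psi=\{\psi_j\}_{j=1}^M$ by $\lambda_j$, and put $\rho_*=\min_i\rho_i$ and $\lambda_*=\min_j\lambda_j$.

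\begin{thm}\label{t:near}
Let $\Phi$ and $\Psi$ have the same attractor and the same similarity dimension. Then there is $C>0$ such that
\begin{equation}\label{e:near}
\Leb(\Sigma_\Psi(r))\le C\,\Leb(\Sigma_\Phi(r/\lambda_*))\quad\text{for all }r>0.
\end{equation}
Moreover $\Delta_\Phi/\rho_*=\Delta_\Psi/\lambda_*$.
\end{thm}

Since the SSC means $\Delta_\Phi>0$, the last equality is an exact form of the theorems in \cite{FRX2023,Ma2026}.

Let us indicate how the proofs go. To a function $F$ of the scale which depends only on $E$, we attach the defect $\sum_iF(r/\rho_i)-F(r)$. Ma \cite{Ma2026} takes for $F$ the number of $r$-chain components of $E$, and reaches her contradiction by averaging over scales and using the fact that dilations commute. We use the same average. Carried out for two arbitrary systems, her computation becomes an identity: a positive average of the defect of $\Phi$ equals a positive average of the defect of $\Psi$ (Lemma \ref{l:key}). We then choose functions $F$ whose defects measure the contact. The volume of $V_r(E)$, familiar from renewal theory \cite{Lalley1988,Gatzouras2000}, gives Theorem \ref{t:near}. It cannot tell touching pieces from nearly touching ones, so for Theorem \ref{t:conn}(i) we measure instead the pairs of points that are joined by a small continuum in $E$.

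This is not enough for the boundary. The set $\partial_\Psi E$ also records limits of contacts between cylinders of all generations, and these are not counted by the defect. We show that if $E$ is not ruled, then every $\Psi$-cylinder contains a $\Phi$-cylinder in one of finitely many positions (Lemma \ref{l:finite}). It follows that a limiting contact of $\Psi$ either occurs on a copy of $\partial_\Phi E$ or is a true contact (Proposition \ref{p:cover}). The true contacts are then controlled by Theorem \ref{t:near}.

Section \ref{S2} contains notation, examples and the identity. Theorems \ref{t:near} and \ref{t:conn}(i) are proved in Section \ref{S3}, Theorem \ref{t:bdry} in Section \ref{S4}, and Theorem \ref{t:conn}(ii) in Section \ref{S5}. Section \ref{S6} says what is left open.

\section{Defects of IFSs and a key identity}\label{S2}

\subsection{Notation and examples}\label{S2.1}
From now on we rescale so that $\diam E=1$. We write $\rho_u$ for the ratio of $\phi_u$ and $\lambda_w$ for that of $\psi_w$; the empty word gives the identity map. The sets $\phi_u(E)$ are the \emph{cylinders} of $\Phi$. An \emph{address} of $x\in E$ is an infinite word all of whose prefixes $u$ satisfy $x\in\phi_u(E)$.

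For $0<r\le1$ let $\W_\Phi(r)$ be the set of words $u$ with $\rho_u\le r$ whose proper prefixes all have ratio greater than $r$. Every infinite word has exactly one prefix in $\W_\Phi(r)$, and $\rho_*r<\rho_u\le r$ for $u\in\W_\Phi(r)$. The precise meaning of finite type is that the set
\[
\{\phi_u^{-1}\phi_v:\ u,v\in\W_\Phi(r)\text{ for some }r\in(0,1],\ \phi_u(E)\cap\phi_v(E)\ne\emptyset\}
\]
is finite. As $E$ is the union of the cylinders of any given length, we have
\begin{equation}\label{e:H}
\phi_u^{-1}(E)\subset E\cup H_\Phi\quad\text{for every word }u.
\end{equation}

When $\Phi$ satisfies the OSC we use three standard facts. For the first two see \cite[Section 5.3]{Hut1981} or \cite[Chapter 9]{Falconer2003}.
\begin{itemize}
\item[(F1)] There is $C_0$ such that, for each $r\in(0,1]$, a set of diameter at most $2r$ meets $\phi_u(E)$ for at most $C_0$ words $u\in\W_\Phi(r)$. Hence each point has at most $C_0$ addresses.
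\item[(F2)] The similarity dimension $s$ equals $\hdim E$, and $0<\mathcal H^s(E)<\infty$. The normalized restriction $\mu$ of $\mathcal H^s$ to $E$ gives mass zero to $\Sigma_\Phi$, and mass $O(r^s)$ to every ball of radius $r$.
\item[(F3)] Some open ball centered in $E$ is disjoint from $H_\Phi$.
\end{itemize}
For (F3), recall that by Schief's theorem \cite{Schief1994} the open set $U$ can be chosen to meet $E$. Since $E\subset\overline U$ and $\phi_u(U)\cap\phi_v(\overline U)=\emptyset$ for incomparable $u,v$, the set $U$ is disjoint from $H_\Phi$.

\begin{ex}\label{e:differ}
The attractor of $\Phi=\{x/6,\,(x+2)/6,\,(x+3)/6,\,(x+5)/6\}$ is symmetric about $1/2$. So it is also generated by the system $\Psi$ in which $(x+3)/6$ is replaced by $(4-x)/6$. Here $\partial_\Phi E=\{0,1\}$. On the other hand $\partial_\Psi E=\{1\}$, because $\Psi$ satisfies the OSC with $U=(-1/4,1)$.
\end{ex}

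\begin{ex}\label{e:tile}
Suppose that $\Phi$ satisfies the OSC and $E$ has interior points. Then $E$ is the closure of its interior and incomparable cylinders meet in Lebesgue null sets, so $H_\Phi$ misses the interior of $E$. Applying \eqref{e:H} to a cylinder contained in the interior of $E$ shows that $E\cup H_\Phi$ is a neighborhood of $E$. Thus $\partial_\Phi E$ is the topological boundary of $E$. In particular Theorem \ref{t:bdry}(i) holds on the line without any hypothesis on $E$.

Finite type, however, can depend on the system. The interval $[0,1]$ is generated by $\{x/2,(x+1)/2\}$, which is of finite type, and by $\{x/3,(2x+1)/3\}$, which is not.
\end{ex}

\begin{ex}
For $\Phi=\{x/5,\,(x+3)/5,\,(x+4)/5\}$ and small $r$ we have $\Sigma_\Phi(r)=(4/5-r,4/5+r)$. By Theorem \ref{t:near}, every IFS with the OSC which generates the same set has a finite, non-empty overlap set.
\end{ex}

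\subsection{A key identity}

\begin{de}
Let $\Phi$ have similarity dimension $s$, and let $F:(0,\infty)\to\R$ be a locally bounded Borel function. The \emph{defect} and the \emph{average} of $F$ with respect to $\Phi$ are
\[
D_\Phi F(r)=\sum_{i=1}^NF(r/\rho_i)-F(r),\qquad
A_\Phi F(r)=\sum_{i=1}^N\rho_i^s\int_{\rho_i}^1t^{-s}F(r/t)\,\frac{dt}{t}.
\]
\end{de}

Thus $A_\Phi F(r)$ is the integral of $F(r/t)$ over $t\in(\rho_*,1)$ against a bounded, strictly positive weight which does not depend on $r$. This is the average used in \cite[Section 3]{Ma2026}.

\begin{lem}\label{l:key}
If $\Phi$ and $\Psi$ have the same similarity dimension, then $A_\Psi D_\Phi F=A_\Phi D_\Psi F$ for every locally bounded Borel function $F$.
\end{lem}

\begin{proof}
Fix $r>0$, and put $f(t)=t^{-s}F(r/t)$ and $I(a)=\int_a^1f(t)\,dt/t$. Since $\sum_i\rho_i^s=1$,
\[
t^{-s}D_\Phi F(r/t)=\sum_i\rho_i^s\big(f(\rho_it)-f(t)\big).
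\]
Also $\int_b^1f(at)\,dt/t=I(ab)-I(a)$. Therefore
\[
A_\Psi D_\Phi F(r)=\sum_{i,j}\rho_i^s\lambda_j^s\big(I(\rho_i\lambda_j)-I(\rho_i)-I(\lambda_j)\big),
\]
and the right-hand side is symmetric in $\Phi$ and $\Psi$.
\end{proof}

\section{The proofs of Theorems \ref{t:near} and \ref{t:conn}(i)}\label{S3}

\begin{proof}[Proof of Theorem \ref{t:near}]
Let $F(r)=r^{-d}\Leb(V_r(E))$. Then $F(r/\rho_i)=r^{-d}\Leb(V_r(\phi_i(E)))$, and $V_r(E)$ is the union of the sets $V_r(\phi_i(E))$. The function $\sum_i\mathbf 1_{V_r(\phi_i(E))}-\mathbf 1_{V_r(E)}$ vanishes off $\Sigma_\Phi(r)$ and takes values in $[1,N]$ on it. Hence
\begin{equation}\label{e:vol}
\Leb(\Sigma_\Phi(r))\le r^dD_\Phi F(r)\le N\,\Leb(\Sigma_\Phi(r)),
\end{equation}
and similarly for $\Psi$. The sets $\Sigma_\Phi(r)$ and $\Sigma_\Psi(r)$ increase with $r$. So there are constants $c_1,c_2>0$ with
\[
A_\Phi D_\Psi F(r)\ge c_1r^{-d}\Leb(\Sigma_\Psi(r)),\qquad
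A_\Psi D_\Phi F(r)\le c_2r^{-d}\Leb(\Sigma_\Phi(r/\lambda_*)).
\]
Now \eqref{e:near} follows from Lemma \ref{l:key}.

The open set $\Sigma_\Phi(r)$ is non-empty exactly when $\Delta_\Phi<2r$. By \eqref{e:vol}, it follows that $A_\Psi D_\Phi F(r)>0$ exactly when $\lambda_*\Delta_\Phi<2r$. Likewise $A_\Phi D_\Psi F(r)>0$ exactly when $\rho_*\Delta_\Psi<2r$. Lemma \ref{l:key} gives $\lambda_*\Delta_\Phi=\rho_*\Delta_\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conn}(i)]
By (F2), the two systems have the same similarity dimension $s$ and the same measure $\mu$. Write $\nu=\mu\times\mu$. Let $J_r$ be the set of pairs $(x,y)$ such that $x$ and $y$ lie in a compact connected subset of $E$ of diameter at most $r$. A Hausdorff limit of such subsets is again one, so $J_r$ is compact. Put
\[
F(r)=-r^{-2s}\nu(J_r),\qquad J_r^i=(\phi_i\times\phi_i)(J_{r/\rho_i}).
\]
The sets $J_r^i$ are contained in $J_r$, their pairwise intersections are $\nu$-null, and $\nu(J_r^i)=\rho_i^{2s}\nu(J_{r/\rho_i})$. Therefore
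\[
D_\Phi F(r)=r^{-2s}\,\nu\Big(J_r\setminus\bigcup_iJ_r^i\Big).
\]
We claim that, for some constants $c_1,c_2>0$,
\begin{equation}\label{e:conn}
c_1N(\Sigma_\Phi,r)\le D_\Phi F(r)\le c_2N(\Sigma_\Phi,r)\quad\text{for }0<r\le1.
\end{equation}

Let $(x,y)\in J_r\setminus\bigcup_iJ_r^i$, and let $A\subset E$ be a compact connected set of diameter at most $r$ containing $x$ and $y$. Then $A$ lies in no single $\phi_i(E)$. Being connected, it meets $\Sigma_\Phi$. Cover $\Sigma_\Phi$ by $N(\Sigma_\Phi,r)$ balls of radius $r$. After doubling the radii, one of these balls contains both $x$ and $y$. The upper bound in \eqref{e:conn} now follows from (F2).

For the lower bound, let $Y$ be a maximal subset of $\Sigma_\Phi$ whose points are more than $2r$ apart. Then $\#Y\ge N(\Sigma_\Phi,2r)$. For $z\in Y$ choose $u,v\in\W_\Phi(r/2)$ with different first letters and $z\in\phi_u(E)\cap\phi_v(E)$. The set $\phi_u(E)\cup\phi_v(E)$ is connected and has diameter at most $r$, so $\phi_u(E)\times\phi_v(E)\subset J_r$. This product has $\nu$-measure at least $(\rho_*r/2)^{2s}$, and it meets each $J_r^i$ in a null set because $\mu(\Sigma_\Phi)=0$. The products belonging to different points of $Y$ are disjoint. Finally, multiplying the radius by a fixed factor changes covering numbers in $\R^d$ by at most a bounded factor. This proves \eqref{e:conn}.

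The same estimate holds for $\Psi$, with the same $F$. So for $r\le\min(\rho_*,\lambda_*)$, the quantity $A_\Psi D_\Phi F(r)$ is comparable to $N(\Sigma_\Phi,r)$, and $A_\Phi D_\Psi F(r)$ is comparable to $N(\Sigma_\Psi,r)$. Lemma \ref{l:key} gives the result for these $r$. For larger $r$ both covering numbers are bounded, and they are at least $1$ since $E$ is connected.
\end{proof}

\section{The proof of Theorem \ref{t:bdry}}\label{S4}

In this section $\Phi$ and $\Psi$ satisfy the OSC and generate a set $E$ which is not ruled.

\subsection{A finiteness lemma}
For strongly separated sets, a discreteness statement of the following kind is due to Elekes, Keleti and M\'ath\'e \cite[Proposition 4.3]{EKM2010}. Producing segments by iterating maps close to the identity is also a known device; see for example \cite{FHOR2015}.

\begin{lem}\label{l:finite}
To each $\Psi$-word $w$ one can assign a $\Phi$-word $\widehat w$ with $\phi_{\widehat w}(E)\subset\psi_w(E)$ in such a way that, for every $L\ge1$, the set
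\[
\F_L=\{\psi_w^{-1}\phi_u:\ w\text{ is a $\Psi$-word},\ u\text{ is a prefix of }\widehat w,\ \rho_u\le L\lambda_w\}
\]
is finite.
\end{lem}

\begin{proof}
By (F3) there are $a,b\in E$ and $\eta>0$ such that the open ball $B(a,2\eta)$ misses $H_\Phi$ and $B(b,\eta)$ misses $H_\Psi$. Write $B=B(a,\eta)$, and fix $\theta>0$ with $\theta(1+2\eta)<\eta$. Given $w$, choose $\widehat w\in\W_\Phi(\theta\lambda_w)$ with $\psi_w(b)\in\phi_{\widehat w}(E)$, and put $h=\psi_w^{-1}\phi_{\widehat w}$.

The ratio of $h$ lies in $(\rho_*\theta,\theta]$, and $b\in h(E)$. So $h(E)\subset\psi_w^{-1}(E)\cap B(b,\eta)$. Also $h^{-1}(E)\subset\phi_{\widehat w}^{-1}(E)$. Applying \eqref{e:H} to $\Psi$ and to $\Phi$, we obtain
\begin{equation}\label{e:h}
h(E)\subset E,\qquad h^{-1}(E)\cap B(a,2\eta)\subset E.
\end{equation}
In particular $\phi_{\widehat w}(E)\subset\psi_w(E)$. If $u$ is a prefix of $\widehat w$ with $\rho_u\le L\lambda_w$, the rest of $\widehat w$ has bounded length. It therefore suffices to show that only finitely many maps $h$ occur.

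Suppose not. The maps $h$ lie in a compact set of similitudes, so there is a convergent sequence $(h_n)$ of distinct ones. Then $g_n=h_{n+1}^{-1}h_n$ tends to $\id$ and differs from it. By \eqref{e:h},
\begin{equation}\label{e:g}
g_n^{\pm1}(E\cap B)\subset E\quad\text{for all large }n.
\end{equation}
Fix a norm on the space of affine maps and let $\delta_n=\|g_n-\id\|$. Along a subsequence, $(g_n-\id)/\delta_n$ converges to a non-zero affine map $X$, and then $(g_n^{-1}-\id)/\delta_n\to-X$. The set $E\cap B$ contains a cylinder, so it lies in no hyperplane. Hence $X(z)\ne0$ for some $z\in E\cap B$.

Choose $u_n\in\W_\Phi(\sqrt{\delta_n})$ with $z\in\phi_{u_n}(E)$, and let $R_n$ be the orthogonal part of $\phi_{u_n}$. Along a further subsequence $R_n^{-1}X(z)\to e\ne0$. Put $k_n=\phi_{u_n}^{-1}g_n\phi_{u_n}$ and $\epsilon_n=\delta_n/\rho_{u_n}$. Then $\epsilon_n\to0$ and, uniformly for $x\in B$,
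\begin{equation}\label{e:k}
k_n^{\pm1}(x)=x\pm\epsilon_n\big(e+o(1)\big).
\end{equation}
For large $n$ we have $\phi_{u_n}(E)\subset E\cap B$. So \eqref{e:g} and \eqref{e:H} give $k_n^{\pm1}(E)\cap B\subset E$.

Now let $x\in E\cap B$, and let $t>0$ satisfy $x+te\in B$. By \eqref{e:k} and induction on $m$, for large $n$ the points $k_n^m(x)$ with $0\le m\le t/\epsilon_n$ are within $o(1)$ of $x+m\epsilon_ne$. Hence they stay in $B$, and so in $E$. Letting $n\to\infty$ gives $x+te\in E$. Using $k_n^{-1}$ we get the same conclusion for $t<0$. Thus $E\cap B$ is a union of chords parallel to $e$, a contradiction.
\end{proof}

\subsection{The boundary}
Let $\G$ be the countable group generated by the maps of $\Phi$ and $\Psi$.

\begin{prop}\label{p:cover}
$\displaystyle\partial_\Psi E\subset\bigcup_{g\in\G}g\big(\partial_\Phi E\cup\Sigma_\Psi\big)$.
\end{prop}

\begin{proof}
Let $x\in\partial_\Psi E$. There are points $x_n\to x$ and $\Psi$-words $w_n$ such that $\psi_{w_n}(x_n)$ belongs to $E$ and has a $\Psi$-address which does not begin with $w_n$.

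\emph{Step 1.} We show that, after passing to a subsequence, there are $g\in\G$ and words $u_n\in\W_\Phi(\lambda_{w_n})$ with
\begin{equation}\label{e:step1}
x\in g(E)\quad\text{and}\quad\psi_{w_n}g=\phi_{u_n}\ \text{ for all }n.
\end{equation}
Fix a $\Psi$-address $j_1j_2\cdots$ of $x$. Apply Lemma \ref{l:finite} to $w=w_nj_1\cdots j_k$. Since $\rho_{\widehat w}\le\lambda_w\le\lambda_{w_n}$, the word $\widehat w$ has a prefix $u_{n,k}\in\W_\Phi(\lambda_{w_n})$. Put $g_{n,k}=\psi_{w_n}^{-1}\phi_{u_{n,k}}$. Then $g_{n,k}(E)$ meets $\psi_{j_1\cdots j_k}(E)$.

For fixed $k$, the maps $g_{n,k}$ lie in the finite set $\psi_{j_1\cdots j_k}\F_L$, where $L=1/\lambda_{j_1\cdots j_k}$. By a diagonal argument we may assume that $g_{n,k}=g_k$ for all $n\ge k$. For fixed $n$, all the cylinders $\phi_{u_{n,k}}(E)$ meet $\psi_{w_n}(E)$, so by (F1) the maps $g_1,\dots,g_n$ take at most $C_0$ values. Hence some $g$ equals $g_k$ for infinitely many $k$. Then $g(E)$ meets $\psi_{j_1\cdots j_k}(E)$ for infinitely many $k$, and so $x\in g(E)$. Discarding finitely many $n$, we obtain \eqref{e:step1}.

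\emph{Step 2.} If $g^{-1}(x)\in\partial_\Phi E$ we are done. Otherwise some open ball $B$ centered at $g^{-1}(x)$ misses $H_\Phi$. Fix $\theta\in(0,1)$ smaller than the ratio of $g$ and smaller than the radius of $g(B)$.

Take a $\Psi$-address of $\psi_{w_n}(x_n)$ which does not begin with $w_n$, and let $v_n$ be its prefix in $\W_\Psi(\theta\lambda_{w_n})$. Then $w_n$ is not a prefix of $v_n$. Nor is $v_n$ a prefix of $w_n$, because $\lambda_{v_n}<\lambda_{w_n}$. So these words are incomparable. Put $h_n=\psi_{w_n}^{-1}\psi_{v_n}$. Then $x_n\in h_n(E)$ and $\diam h_n(E)\le\theta$, so $h_n(E)\subset g(B)$ for large $n$. For such $n$,
\[
\phi_{u_n}^{-1}\phi_{\widehat v_n}(E)\subset\phi_{u_n}^{-1}\psi_{v_n}(E)=g^{-1}h_n(E)\subset B.
\]
As $B$ misses $H_\Phi$, one of the words $u_n$, $\widehat v_n$ is a prefix of the other. Since $\rho_{\widehat v_n}\le\theta\lambda_{w_n}<\rho_{u_n}$, it is $u_n$ that is a prefix of $\widehat v_n$. Moreover $\rho_{u_n}\le L\lambda_{v_n}$ with $L=1/(\theta\lambda_*)$. Therefore
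\[
h_n^{-1}g=\psi_{v_n}^{-1}\phi_{u_n}\in\F_L.
\]

It follows that $h_n$ takes only finitely many values. As $x_n\in h_n(E)$ and $x_n\to x$, we have $x\in h_n(E)$ for some $n$. Then
\[
\psi_{w_n}(x)\in\psi_{w_n}(E)\cap\psi_{v_n}(E)\subset\psi_w(\Sigma_\Psi),
\]
where $w$ is the longest common prefix of $w_n$ and $v_n$. This completes the proof.
\end{proof}

The next lemma uses a covering argument of the kind applied to sub-self-similar sets in \cite{Falconer1995}. We take $\hdim\emptyset=0$.

\begin{lem}\label{l:count}
If $\beta>\hdim\partial_\Phi E$, then $\Leb(\Sigma_\Phi(r))=O(r^{d-\beta})$ as $r\to0$.
\end{lem}

\begin{proof}
Cover the compact set $\partial_\Phi E$ by finitely many open balls $B_k$ with radii $r_k<1$ such that $C_0\sum_kr_k^\beta\le1/2$. Let $\mathcal A$ be the set of words $u$ such that, for some $k$, we have $u\in\W_\Phi(r_k)$ and $\phi_u(E)\cap B_k\ne\emptyset$. By (F1), $\sum_{u\in\mathcal A}\rho_u^\beta\le1/2$. So the set $\mathcal A^*$ of finite concatenations of words of $\mathcal A$, including the empty word, satisfies
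\begin{equation}\label{e:sum}
\sum_{u\in\mathcal A^*}\rho_u^\beta\le2.
\end{equation}
The compact set $E\setminus\bigcup_kB_k$ misses $\overline{H_\Phi}$. Hence there is $\eta>0$ such that each $y\in E$ with $\dist(y,H_\Phi)<\eta$ lies in some $B_k$. Every address of such a point begins with a word of $\mathcal A$.

Let $r<\eta\rho_*/2$. Every point of $\Sigma_\Phi(r)$ is within $r$ of a point $x\in\phi_i(E)$ with $\dist(x,\phi_j(E))<2r$, for some $i\ne j$. Fix an address of $x$ beginning with $i$. If $iu$ is a prefix of this address and $\rho_{iu}>2r/\eta$, then $\phi_{iu}^{-1}(x)$ is at distance less than $\eta$ from $\phi_{iu}^{-1}\phi_j(E)\subset H_\Phi$. So $iu$ is followed in the address by a word of $\mathcal A$.

Starting from the empty word and repeating this step, we find $u\in\mathcal A^*$ with $x\in\phi_{iu}(E)$ and $cr\le\rho_{iu}\le2r/\eta$, where $c>0$ depends only on $\mathcal A$ and $\eta$. By \eqref{e:sum} there are at most $2(cr)^{-\beta}$ such words $u$. Thus $\Sigma_\Phi(r)$ is covered by $O(r^{-\beta})$ balls of radius $O(r)$.
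\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bdry}]
(i) Let $\beta>\hdim\partial_\Phi E$. By (F2), Theorem \ref{t:near} applies to $\Phi$ and $\Psi$. Together with Lemma \ref{l:count} it gives
\[
\Leb(V_r(\Sigma_\Psi))\le\Leb(\Sigma_\Psi(r))=O(r^{d-\beta}).
\]
So the upper box dimension of $\Sigma_\Psi$, and hence its Hausdorff dimension, is at most $\beta$. Since $\G$ is countable, Proposition \ref{p:cover} yields $\hdim\partial_\Psi E\le\beta$. Thus $\hdim\partial_\Psi E\le\hdim\partial_\Phi E$, and equality follows by symmetry.

(ii) Let $\Phi$ be of finite type. We first check the standard fact that the maps $\phi_u^{-1}\phi_v$ with $u,v\in\W_\Phi(r)$ for some $r$ and $\dist(\phi_u(E),\phi_v(E))\le2r$ form a finite set. We may assume that the two cylinders are disjoint.

Let $t$ decrease from $1$ to $r$ and follow the prefixes of $u$ and $v$ in $\W_\Phi(t)$. At each change, each prefix gains at most one letter. Let $(u',v')$ be the first pair of prefixes with disjoint cylinders. The cylinders of the preceding pair intersect, so $\phi_{u'}^{-1}\phi_{v'}$ belongs to a fixed finite set. Hence
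\[
2r\ge\dist(\phi_{u'}(E),\phi_{v'}(E))\ge c\max(\rho_{u'},\rho_{v'})
\]
for a constant $c>0$. So $u$ and $v$ are obtained from $u'$ and $v'$ by adding boundedly many letters, which proves the fact.

Now let $w,w'\in\W_\Psi(r)$ have intersecting cylinders, and let $u,v$ be the prefixes of $\widehat w,\widehat{w'}$ in $\W_\Phi(r)$. Then $\phi_u(E)$ meets $\psi_w(E)$ and $\phi_v(E)$ meets $\psi_{w'}(E)$, so $\dist(\phi_u(E),\phi_v(E))\le2r$. Also $\psi_w^{-1}\phi_u$ and $\psi_{w'}^{-1}\phi_v$ lie in $\F_{1/\lambda_*}$. Therefore
\[
\psi_w^{-1}\psi_{w'}=(\psi_w^{-1}\phi_u)(\phi_u^{-1}\phi_v)(\psi_{w'}^{-1}\phi_v)^{-1}
\]
belongs to a fixed finite set. Hence $\Psi$ is of finite type. The converse follows by symmetry.
\end{proof}

\section{The proof of Theorem \ref{t:conn}(ii)}\label{S5}

Cancelling the common prefix of two incomparable words shows that
\begin{equation}\label{e:P}
P_\Phi=\{x\in E:\ \phi_u(x)\in\Sigma_\Phi\text{ for some non-empty word }u\}.
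\end{equation}
We use two consequences of the definitions.
\begin{itemize}
\item[(P1)] If $y\in E$ and $\phi_i(y)\in P_\Phi$, then $y\in P_\Phi$.
\item[(P2)] If a connected set $A\subset E$ meets $\phi_u(E)$ but not $\phi_u(P_\Phi)$, then it meets no other cylinder of the same length.
\end{itemize}

Suppose that $E$ is connected and $P_\Phi$ is finite. Then $\Sigma_\Phi\subset\bigcup_i\phi_i(P_\Phi)$ is finite, and so is $\Sigma_\Psi$, by Theorem \ref{t:conn}(i). We must show that $P_\Psi$ is finite.

Suppose first that $E$ is ruled, with ball $B$, and take a cylinder $\phi_u(E)\subset B$. Each chord of the ruling that meets this cylinder also leaves it, so by (P2) it contains a point of $\phi_u(P_\Phi)$. Thus $\phi_u(E)$ lies in finitely many parallel lines. Being connected, it is a segment, and so is $E$. Incomparable $\Psi$-cylinders are then segments without common interior points, and $P_\Psi$ consists of endpoints of $E$.

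From now on $E$ is not ruled, so Lemma \ref{l:finite} is available. Let $z\in\Sigma_\Psi$, let $j_1j_2\cdots$ be a $\Psi$-address of $z$, and put $x_n=\psi_{j_1\cdots j_n}^{-1}(z)$. By (F1) there are finitely many choices of $z$ and of the address. So by \eqref{e:P} for $\Psi$, it suffices to prove that the address is eventually periodic.

For this it is enough to find $n<m$ with $x_n=x_m$. Indeed, put $p=j_{n+1}\cdots j_m$ and $\mathbf j=j_{m+1}j_{m+2}\cdots$. Then $p^l\mathbf j$ is an address of $x_m$ for every $l\ge0$. By (F1) two of these addresses coincide, which forces $\mathbf j=ppp\cdots$. It therefore remains to show that \emph{infinitely many of the terms $x_n$ lie in one finite set}.

Fix $c\in(0,1)$ smaller than all distances between distinct points of $P_\Phi$. Let $i_1i_2\cdots$ be a $\Phi$-address of $z$, and put $y_k=\phi_{i_1\cdots i_k}^{-1}(z)$.

\smallskip
\emph{Case 1: $y_k\in P_\Phi$ for some $k$.} Let $\mathcal U(t)$ be the set of $u\in\W_\Phi(t)$ with $z\in\phi_u(E)$. For small $t$ we have $\phi_u^{-1}(z)\in P_\Phi$ for all $u\in\mathcal U(t)$. This follows from (P1) if $\mathcal U(t)$ has one element, and from the definition of $P_\Phi$ if it has more.

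Let $Q$ be the union of the cylinders of the words in $\mathcal U(t)$, and $Q'$ the union of the cylinders of the other words in $\W_\Phi(t)$. A point of $Q\cap Q'$ lies in $\phi_u(P_\Phi)\setminus\{z\}$ for some $u\in\mathcal U(t)$, so its distance from $z$ exceeds $c\rho_*t$. Hence a connected subset of $E$ which contains $z$ and has diameter at most $c\rho_*t$ misses $Q'$.

For large $n$ apply this to $\psi_w(E)$, with $w=j_1\cdots j_n$, $L=1/(c\rho_*)$ and $t=L\lambda_w$. Let $u$ be the prefix of $\widehat w$ in $\W_\Phi(t)$. Its cylinder meets $\psi_w(E)$, so $u\in\mathcal U(t)$. Therefore
\[
x_n=(\psi_w^{-1}\phi_u)\big(\phi_u^{-1}(z)\big)\in\bigcup_{g\in\F_L}g(P_\Phi),
\]
and the right-hand side is finite.

\smallskip
\emph{Case 2: $y_k\notin P_\Phi$ for all $k$.} Put $d_k=\dist(y_k,P_\Phi)>0$. Choose $\epsilon\in(0,c\rho_*/2)$ smaller than all the positive numbers among $\dist(p,\phi_i(E))$, where $p\in P_\Phi$ and $1\le i\le N$.

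Suppose that $d_k<\epsilon$, and let $p\in P_\Phi$ be nearest to $y_k$. Then $p\in\phi_{i_{k+1}}(E)$. By (P1), $\phi_{i_{k+1}}^{-1}(p)$ is a point of $P_\Phi$, and its distance from $y_{k+1}$ is $d_k/\rho_{i_{k+1}}<c/2$. So $d_{k+1}=d_k/\rho_{i_{k+1}}$. It follows that $d_k\ge\epsilon$ for infinitely many $k$.

Take such a $k$ and put $u=i_1\cdots i_k$. Let $w=j_1\cdots j_n$ be the prefix of $j_1j_2\cdots$ in $\W_\Psi(\epsilon\rho_u/2)$. The connected set $\psi_w(E)$ contains $z$ and misses $\phi_u(P_\Phi)$. By (P2) it meets no $\Phi$-cylinder of length $k$ other than $\phi_u(E)$. This has two consequences. First, $\phi_u(E)$ is a neighborhood of $\psi_w(E)$ in $E$. Second, $u$ is a prefix of $\widehat w$, so $g=\psi_w^{-1}\phi_u$ lies in $\F_L$ with $L=2/(\epsilon\lambda_*)$.

Consider the set $S=\psi_w(E)\cap\overline{E\setminus\psi_w(E)}$. Each of its points lies in two $\Psi$-cylinders of length $n$, so $S$ is finite because $\Sigma_\Psi$ is. Also $z\in S$. Indeed $z\in\psi_j(E)$ for some $j\ne j_1$, and every neighborhood of $z$ meets $\psi_j(E)$ in a set of positive $\mu$-measure, whereas $\mu(\psi_j(E)\cap\psi_w(E))=0$. By the first consequence above,
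\[
x_n\in\psi_w^{-1}(S)=E\cap\overline{g(E)\setminus E}.
\]
This finite set depends only on $g$, which takes finitely many values. Since $n\to\infty$ as $k\to\infty$, infinitely many $x_n$ lie in one finite set.

Thus $\Psi$ is p.c.f., and the converse follows by symmetry. \qed

\section{A final remark}\label{S6}

Two parts of Question \ref{q:main} are not settled here. The first is whether Theorem \ref{t:bdry}(i) holds for ruled sets with empty interior, which exist only when $d\ge2$. Cylinders of the two systems may then slide against each other along the ruling, and the proof of Lemma \ref{l:finite} does not apply.

The second is whether Theorem \ref{t:conn} holds for disconnected sets. Theorem \ref{t:near} compares the places where pieces nearly touch, and our proof uses connectedness to single out the places where they do touch. Without connectedness, Theorem \ref{t:near} still gives $N(\Sigma_\Psi,r)\le C\,N(\Sigma_\Phi,r)$ for small $r$ whenever there is $L$ such that $\Sigma_\Phi(r)\subset V_{Lr}(\Sigma_\Phi)$ for all small $r$.

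\end{document}
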